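\documentclass[12pt,a4paper,parskip=half]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Orb}{\mathbf{Orb}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Mark}{\mathbf{Mark}}
\newcommand{\BC}{\mathbf{BornCoarse}}
\newcommand{\PSh}{\mathbf{PSh}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\FDC}{\mathbf{FDC}}
\newcommand{\FD}{\mathbf{FD}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\As}{\mathrm{Asmbl}}
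\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Tot}{Tot}

\title{Split injectivity of assembly maps without cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bunke, Engel, Kasprowski and Winges on split injectivity of relative assembly maps for groups of finite decomposition complexity. The proof starts from the axioms of a coarse homology theory with transfers and includes the necessary vanishing theorem. It also works under a weaker finiteness assumption.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a group and let $M\colon G\Orb\to\bC$ be a functor from its orbit category to a cocomplete $\infty$-category. Given a family of subgroups $\cF$, we write $G_\cF\Orb$ for the full subcategory of orbits with stabilizers in $\cF$. If $\cF$ contains the family $\Fin$ of finite subgroups, then there is a \emph{relative assembly map}
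\[
\As^{\cF}_{\Fin,M}\colon \colim_{G_\Fin\Orb}M\to\colim_{G_\cF\Orb}M\ .
\]
Bunke, Engel, Kasprowski and Winges \cite[Thm.~1.11]{inj} show that this map has a left inverse if $M$ comes from a coarse homology theory with transfers and the members of $\cF$ satisfy a geometric condition and a finiteness condition. The purpose of this paper is to give a simpler proof. We first fix the notation needed for the statement.

We use the category $G\BC$ of $G$-bornological coarse spaces \cite{equi}. In a symbol like $G_{can,min}$ the first subscript is the coarse structure and the second is the bornology. The canonical coarse structure on $G$ is generated by the sets $\{(g,gb)\mid g\in G,\ b\in B\}$ for finite subsets $B$ of $G$. The minimal coarse structure consists of the subsets of the diagonal. The minimal and maximal bornologies consist of the finite subsets and of all subsets, respectively. The properties of $E$ in the next definition are spelled out in Section~\ref{sec:marked}.

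\begin{ddd}[{\cite[Def.~1.8]{inj}}]\label{def:cp}
The functor $M$ is a \emph{CP-functor} if:
\begin{enumerate}
\item $\bC$ is stable, complete, cocomplete and compactly generated;
\item there is a continuous, strongly additive equivariant coarse homology theory $E\colon G\BC\to\bC$ which admits transfers, together with an equivalence $M(T)\simeq E(G_{can,min}\otimes T_{min,max})$ natural in the orbit $T$.
\end{enumerate}
\end{ddd}

Let $X$ be a $G$-coarse space. It is \emph{semi-bounded} if one entourage contains $Y\times Y$ for all coarse components $Y$. A family of subsets $(Y_i)_{i\in I}$ is \emph{equivariant} if $I$ is a $G$-set and $gY_i=Y_{gi}$. It is \emph{$U$-disjoint} if the entourage $U$ meets $Y_i\times Y_j$ only for $i=j$. We write $\coprod^{sub}_{i\in I}Y_i$ for the subspace $\{(i,x)\mid x\in Y_i\}$ of $I_{min}\times X$.

\begin{ddd}[{\cite[Sec.~3.1]{fdc}}]\label{def:fdc}
The space $X$ is \emph{decomposable} over a class $\cV$ if, for every invariant entourage $U$, it is covered by two $U$-disjoint equivariant families $(Y_i)_{i\in I_0}$ and $(Y_i)_{i\in I_1}$ such that $\coprod^{sub}_{i\in I_k}Y_i$ belongs to $\cV$ for $k=0,1$. The spaces with \emph{$G$-FDC} form the smallest class which contains the semi-bounded spaces and contains every space decomposable over it.
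\end{ddd}

In \cite{fdc} the two families must in addition be \emph{nice}. Omitting this condition can only enlarge the class, and we will not need it.

We regard $G$-sets and $G$-CW-complexes as objects of the $\infty$-category $\PSh(G\Orb)$ of space-valued presheaves, using Elmendorf's theorem. The presheaf $E_\cF G$ is contractible on $G_\cF\Orb$ and empty elsewhere, and $E^{top}_\cF G$ denotes a $G$-CW-model for it.

\begin{ddd}
We consider the following sets of subgroups $H$ of $G$.
\begin{enumerate}
\item $\FDC$ consists of those $H$ for which $S_{min}\times H_{can}$ has $H$-FDC for every $H$-set $S$ with finite stabilizers.
\item $\CP$ is the family generated by those $H$ for which $E_\Fin H$ is a compact object of $\PSh(H\Orb)$.
\item $\FD$ consists of those $H$ for which $E^{top}_\Fin H$ admits an equivariant map to a finite-dimensional $H$-CW-complex with finite stabilizers.
\end{enumerate}
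\end{ddd}

Let $\cF$ be a family of subgroups which contains $\Fin$.

\begin{theorem}[{\cite[Thm.~1.11]{inj}}]\label{thm:bekw}
Let $M$ be a CP-functor, and assume one of the following:
\begin{enumerate}
\item $\cF\subseteq\FDC\cap\CP$;
\item $\cF\subseteq\FDC$, and $E^{top}_\Fin G$ can be chosen finite-dimensional.
\end{enumerate}
Then $\As^{\cF}_{\Fin,M}$ has a left inverse.
\end{theorem}

We prove both cases at once, in the following stronger form. It requires no dimension bound which is uniform over $\cF$.

\begin{theorem}\label{thm:main}
If $M$ is a CP-functor and $\cF\subseteq\FDC\cap\FD$, then $\As^{\cF}_{\Fin,M}$ has a left inverse.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bekw} from Theorem~\ref{thm:main}]
The set $\FD$ is a family, since a model for $E_\Fin H$ restricts to a model for every subgroup of $H$. In the second case $G$, and hence every subgroup, belongs to $\FD$. If $E_\Fin H$ is compact, then the identity of $E^{top}_\Fin H$ factors through one of the skeleta up to equivariant homotopy. Hence $\CP\subseteq\FD$, which settles the first case.
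\end{proof}

The proof of Theorem~\ref{thm:main} has four steps.
\begin{enumerate}
\item In Section~\ref{sec:marked} we restrict $E$ to a functor $e$ on $G$-sets with a marked subset. Two \v{C}ech nerves, one used covariantly and one used through transfers, give a commuting square
\begin{equation}\label{eq:square}
\xymatrix{e_\Fin\ar[r]^{\alpha}\ar[d]&e\ar[d]\\ e_\Fin^h\ar[r]^{\alpha^h}&e^h}
\end{equation}
\item In Section~\ref{sec:vanishing} we show that the lower map is an equivalence on orbits with stabilizers in $\FDC$.
\item In Section~\ref{sec:descent} we show that the left map is an equivalence on orbits with stabilizers in $\FD$.
\item In Section~\ref{sec:main} we observe that the relative assembly map is a colimit of $\alpha$.
\end{enumerate}

The proof in \cite[Sec.~4--10]{inj} passes through cones over Rips complexes. It compares the resulting forget-control map with the assembly map by several changes of bornology and coarse structure. It then quotes the vanishing theorem \cite[Thm.~1.1]{fdc}, which rests on an induction over sequences of spaces. We use none of these results. The map $\alpha$ needs no cones, and the inductive step of our vanishing theorem is a single map of squares (Proposition~\ref{prop:step}). The later papers \cite{atheory,bckw} construct further CP-functors and apply Theorem~\ref{thm:bekw} as it stands.

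Several ideas below come from earlier work. The descent principle is that of Carlsson and Pedersen \cite{cp}. Its formulation with transfers is taken from \cite{inj}, and its use with finite-dimensional classifying spaces goes back to Kasprowski \cite{kas}. Bartels \cite{bartels} split a relative assembly map by a splitting which is natural in the orbit. Finite decomposition complexity is due to Guentner, Tessera and Yu \cite{gty}. Treating decompositions at all scales at once, modulo the small scales, is the method of Ramras, Tessera and Yu \cite{rty} and of \cite{kas,fdc}. The compactness argument which ends Proposition~\ref{prop:step} also appears in Bunke's short proof \cite{bunke} of the non-equivariant vanishing theorem for finite asymptotic dimension. The functor $e_\Fin$ is a variant of Roe's construction of coarse homology from anti-\v{C}ech systems \cite{roe}. Our covers of marked $G$-sets resemble the decompositions of group actions in \cite{gwy}. Lemma~\ref{lem:descent} is a nilpotence argument in the spirit of Mathew, Naumann and Noel \cite{mnn}.

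\begin{rem}
The proof of the first case in the arXiv version of \cite{inj} uses Lemma~10.3 of that paper. This lemma says that the colimit in $\PSh(G\Set)$ of the orbits with finite stabilizers becomes compact after restriction to any subgroup in $\CP$. As stated, this fails for the trivial subgroup of a free group $G$ of infinite rank. The restricted presheaf takes the non-compact value $BG$ at the empty set, whereas a compact presheaf takes a compact value there. Our descent argument does not involve this presheaf.
\end{rem}

\section{Coarse homology theories and marked $G$-sets}\label{sec:marked}

In this section we list the properties of $E$ that we use and construct the square \eqref{eq:square}. From now on we fix $M$ and $E$ as in Definition~\ref{def:cp}.

Unless indicated otherwise, all spaces carry the minimal bornology. A morphism between such spaces is an equivariant controlled map with finite fibres. An equivariant controlled map $f\colon Y\to X$ between such spaces is a \emph{bounded covering} if the following hold:
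\begin{itemize}
\item $f$ maps every coarse component isomorphically onto a coarse component;
\item the coarse structure of $Y$ is generated by the sets $(f\times f)^{-1}(U)\cap\bigcup_W W\times W$, where $U$ is an entourage of $X$ and $W$ runs over the coarse components of $Y$.
\end{itemize}
The further conditions in \cite[Def.~2.14]{trans} are automatic for minimal bornologies.

That $E$ admits transfers means that it extends to the $\infty$-category $G\BC_{tr}$ of \cite[Sec.~2.2]{trans}. The simplices of this category are diagrams of spans. Their left legs are bounded coverings, their right legs are bornological morphisms, and their squares are cartesian in $G$-coarse spaces. We denote the extension by $E$ as well. The \emph{transfer} along a bounded covering is the wrong-way map which it induces.

We use the following axioms from \cite[Sec.~3 and Rem.~5.16]{equi}. Here $U$ runs over the invariant entourages of $X$ containing the diagonal, and $U[Y]$ is the $U$-thickening of $Y$.
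\begin{enumerate}
\item (Coarse invariance) Close morphisms induce equivalent maps.
\item (Excision) We have $E(\emptyset)\simeq0$. If $X$ is the union of invariant subsets $Y$ and $Z$, then $E(X)$ is the push-out of
\[\colim_U E(U[Y])\leftarrow\colim_U E(U[Y]\cap Z)\to E(Z)\ .\]
\item ($u$-Continuity) We have $\colim_U E(X_U)\simeq E(X)$, where $X_U$ carries the coarse structure generated by $U$.
\item (Continuity) For an arbitrary bornology on $X$ we have $\colim_L E(L)\simeq E(X)$. Here $L$ runs over the invariant subsets which meet every bounded subset in a finite set.
\item (Strong additivity) The projections induce $E(\coprod^{free}_i X_i)\simeq\prod_iE(X_i)$. The coarse structure of the free union is generated by the sets $\coprod_iU_i$ for arbitrary entourages $U_i$ of $X_i$.
\end{enumerate}
By excision, $E$ turns finite coarsely disjoint unions into direct sums. Composing spans shows that the projection onto a summand is the transfer along its inclusion.

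\begin{ddd}
A \emph{marked $G$-set} is a pair $w=(R,A)$ of a $G$-set $R$ and a subset $A$, which need not be invariant. It is \emph{finite} if $A$ is finite, and \emph{bounded} if $\{g\in G\mid gA\cap A\ne\emptyset\}$ is finite.

A \emph{morphism} $f\colon(R,A)\to(R',A')$ is an equivariant map $R\to R'$ with $f(A)\subseteq A'$. It is \emph{proper} if $f|_A$ has finite fibres, and a \emph{covering} if $A=f^{-1}(A')$.
\end{ddd}

We identify a $G$-set $S$ with $(S,S)$. Products, pullbacks and disjoint unions of marked $G$-sets are formed in both entries. Proper morphisms and coverings are each stable under composition, pullback and products. We can therefore form the $\infty$-category $G\Mark_{tr}$ of spans whose left leg is a covering and whose right leg is proper \cite{barwick}. The product induces a functor $G\Mark_{tr}\times G\Mark_{tr}\to G\Mark_{tr}$.

Let $\Lambda$ be the directed set of finite subsets of $G$ which contain $1$ and are closed under inversion.

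\begin{constr}
To a marked $G$-set $(R,A)$ we associate the invariant subspace
\[
X(R,A):=\{(g,r)\mid g^{-1}r\in A\}\subseteq G_{can,min}\otimes R_{min,min}\ .
\]
The action of $G$ on it is free, and its coarse components are the non-empty fibres over $R$. For $B$ in $\Lambda$ let $U_B$ be the set of pairs of points of the form $((g,r),(gb,r))$ with $b$ in $B$. These invariant entourages are cofinal in the coarse structure.

A morphism $f$ of marked $G$-sets induces the controlled map $(g,r)\mapsto(g,f(r))$. This map has finite fibres if $f$ is proper. If $f$ is a covering, then the fibres over $r$ and over $f(r)$ are the same subset of $G$, so we get a bounded covering. Pullbacks go to pullbacks of $G$-coarse spaces. Hence $X$ induces a functor $G\Mark_{tr}\to G\BC_{tr}$, and we set
\[
e:=E\circ X\colon G\Mark_{tr}\to\bC\ .
\]
\end{constr}

Let $w=(R,A)$ be a marked $G$-set.

\begin{lem}\label{lem:basic}\mbox{}
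\begin{enumerate}
\item If $Y\subseteq Y'\subseteq U_B[Y]$ are invariant subsets of $X(w)$, then $E(Y)\to E(Y')$ is an equivalence.
\item If $w$ is bounded and $w=\coprod_iw_i$, then the transfers induce an equivalence $e(w)\simeq\prod_ie(w_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since the action is free, we can choose, orbit by orbit, an equivariant retraction $Y'\to Y$ which moves every point to a $U_B$-close point. It is controlled and has finite fibres. The first assertion now follows from coarse invariance.

Two points $(g,r)$ and $(g',r)$ of $X(w)$ satisfy $g^{-1}g'A\cap A\neq\emptyset$. So if $w$ is bounded, then $X(w)$ has a largest entourage. It is then the free union of the spaces $X(w_i)$, and strong additivity applies.
\end{proof}

Let $\Sigma$ be the $G$-set of non-empty finite subsets of $G$. A subgroup $H$ fixes a point of $\Sigma$ if and only if it is finite. Hence for every subgroup $H$ the \v{C}ech nerve $\Sigma^{\bullet+1}$ has colimit $E_\Fin H$ in $\PSh(H\Orb)$.

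\begin{ddd}\label{def:square}
We define functors $G\Mark_{tr}\to\bC$ by
\[
e_\Fin(w):=\colim_{D\subseteq\Sigma\text{ finite}}\ \colim_{[n]\in\Delta^{op}}e\bigl(w\times(\Sigma,D)^{n+1}\bigr)
\]
and, for any functor $F\colon G\Mark_{tr}\to\bC$, by
\[
F^h(w):=\Tot F(w\times\Sigma^{\bullet+1})\ .
\]
The first diagram consists of proper morphisms and the second of transfers along coverings. The projections to $w$ induce transformations $\alpha\colon e_\Fin\to e$ and $F\to F^h$. The latter is natural in $F$, which gives the square \eqref{eq:square}.
\end{ddd}

We will repeatedly use that the \v{C}ech nerve of a map with a section is a split augmented simplicial object. Every covariant functor sends such an object to a colimit diagram, and every contravariant functor sends it to a limit diagram \cite[Lem.~6.1.3.16]{htt}.

\section{A vanishing result}\label{sec:vanishing}

Let $Q$ be the cofibre of $\alpha$. In this section we show that $Q$ vanishes in the presence of finite decomposition complexity.

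\begin{lem}\label{lem:bounded}
If $w=(R,A)$ is bounded, then $Q(w)\simeq0$.
\end{lem}

\begin{proof}
Replacing $R$ by $GA$ changes none of the spaces involved, so we assume $R=GA$. Set $s(r):=\{g\in G\mid g^{-1}r\in A\}$. For $a$ in $A$ the set $s(a)$ contains $1$ and lies in the finite set $\{g\mid gA\cap A\ne\emptyset\}$. Hence $s$ is an equivariant map $R\to\Sigma$, and $s(A)$ is finite.

For every finite $D$ containing $s(A)$, the map $(\mathrm{id},s)$ is a section of the projection $w\times(\Sigma,D)\to w$. So the \v{C}ech nerve $w\times(\Sigma,D)^{\bullet+1}$ of this projection is split by proper morphisms, and its image under $e$ has colimit $e(w)$. These $D$ are cofinal.
\end{proof}

Let $w=(R,A)$ be a marked $G$-set and let $\lambda$ be in $\Lambda$.

\begin{ddd}\label{def:cover}
A \emph{$\lambda$-cover} of $w$ is a pair of morphisms $p_k\colon w_k=(R_k,A_k)\to w$ for $k=0,1$ such that:
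\begin{enumerate}
\item[(a)] $p_k$ is injective on $\lambda A_k$;
\item[(b)] for every $a$ in $A$ there is $k$ with $\lambda a\cap A\subseteq p_k(A_k)$.
\end{enumerate}
We write $w_{01}:=w_0\times_ww_1$.
\end{ddd}

Condition (a) is a disjointness condition, and (b) is a Lebesgue number condition. By (a), the pullback square defining $w_{01}$ consists of proper morphisms. The product of a $\lambda$-cover with any marked $G$-set $v$ is a $\lambda$-cover of $w\times v$.

We let $G$ act trivially on $\Lambda$. For a marked $G$-set $\tilde w=\coprod_{\lambda\in\Lambda}w^\lambda$ over $\Lambda$ and a functor $F\colon G\Mark_{tr}\to\bC$ we set
\[
F^\infty(\tilde w):=\colim_{\lambda\in\Lambda}F\Bigl(\coprod_{\mu\supseteq\lambda}w^\mu\Bigr)\ ,
\]
where the structure maps are the transfers along the inclusions. This is functorial for proper morphisms over $\Lambda$, since they form pullback squares with the inclusions.

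The same formula defines $E^\infty(X)$ for every space $X$ with a morphism of $G$-coarse spaces to $\Lambda_{min}$. The functor $E^\infty$ inherits excision and $u$-continuity from $E$. It only depends on the part of $X$ over $\{\mu\mid\mu\supseteq B\}$, for any fixed $B$ in $\Lambda$.

Suppose that for every $\lambda$ in $\Lambda$ we are given a $\lambda$-cover $(w^\lambda_0,w^\lambda_1)$ of $w$. Set $\tilde w:=\Lambda\times w$ and $\tilde w_k:=\coprod_\lambda w_k^\lambda$ for $k$ in $\{0,1,01\}$.

\begin{lem}\label{lem:mv}
The functor $Q^\infty$ sends the square
\begin{equation}\label{eq:mv}
\xymatrix{\tilde w_{01}\ar[r]\ar[d]&\tilde w_1\ar[d]\\ \tilde w_0\ar[r]&\tilde w}
\end{equation}
to a push-out.
\end{lem}

\begin{proof}
The functor $Q$ is built by colimits from functors $e(-\times v)$, and products with $v$ preserve $\lambda$-covers. So it suffices to prove the assertion for $e^\infty$.

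By (a), the maps $X(\tilde w_k)\to X(\tilde w)$ are injective. Let $Y_k$ be their images, with the subspace structures. Then $Y_{01}=Y_0\cap Y_1$, and $X(\tilde w)=Y_0\cup Y_1$ by (b). We fix $B$ in $\Lambda$ and make two observations about the points lying over an index $\lambda\supseteq B$.

First, the bijection $X(\tilde w_k)\to Y_k$ identifies the entourages $U_B$ of the two sides over $\lambda$. To see this for $k=0,1$, let $(g,r)$ and $(gb,r')$ be points of $X(w_k^\lambda)$ with $b\in B$ and $p_k(r)=p_k(r')$. Then $g^{-1}r$ and $g^{-1}r'$ both belong to $\lambda A^\lambda_k$, so $r=r'$ by (a). For $k=01$ we apply this to both coordinates. Thus $X(\tilde w_k)_{U_B}\to(Y_k)_{U_B}$ is an $E^\infty$-equivalence. Taking the colimit over $B$, we get $e^\infty(\tilde w_k)\simeq E^\infty(Y_k)$ by $u$-continuity.

Second, two $U_B$-close points $(g,r)$ and $(gb,r)$ over $\lambda$ lie both in $Y_0$ or both in $Y_1$. This is (b) for $a=g^{-1}r$. So if a point of $Y_1$ is $U_B$-close to a point of $Y_0$, then one of the two lies in $Y_{01}$. Over these indices we therefore have
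\[
Y_{01}\subseteq U_B[Y_0]\cap Y_1\subseteq U_B[Y_{01}]\ .
\]
By the first part of Lemma~\ref{lem:basic}, the inclusions $Y_{01}\to U_B[Y_0]\cap Y_1$ and $Y_0\to U_B[Y_0]$ are $E^\infty$-equivalences. The assertion now follows from excision for $X(\tilde w)=Y_0\cup Y_1$.
\end{proof}

We keep the covers chosen before Lemma~\ref{lem:mv}.

\begin{prop}\label{prop:step}
If $Q(w_k^\lambda)\simeq0$ for all $\lambda$ in $\Lambda$ and $k$ in $\{0,1,01\}$, then $Q(w)\simeq0$.
\end{prop}

\begin{proof}
For $\tilde v=\coprod_\lambda v^\lambda$ the transfers to the summands give a map
\[
Q^\infty(\tilde v)\to Q^\Pi(\tilde v):=\colim_{\lambda\in\Lambda}\prod_{\mu\supseteq\lambda}Q(v^\mu)
\]
which is natural for proper morphisms over $\Lambda$. We apply it to \eqref{eq:mv} and obtain a map of squares. The source square is a push-out by Lemma~\ref{lem:mv}. The target square is zero at the three corners $\tilde w_k$. Hence $Q^\infty(\tilde w)\to Q^\Pi(\tilde w)$ factors through a push-out of zero objects and is zero.

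Precomposing with the map $Q(w)\to Q^\infty(\tilde w)$ induced by the transfer along $\Lambda\times w\to w$, we find that the diagonal map
\[
Q(w)\to\colim_{\lambda\in\Lambda}\prod_{\mu\supseteq\lambda}Q(w)
\]
is zero. Let $x\colon K\to Q(w)$ be a map from a compact object. Then its diagonal $K\to\prod_{\mu\supseteq\lambda}Q(w)$ is zero for some $\lambda$. Projecting to one factor gives $x\simeq0$. Since $\bC$ is stable and compactly generated, it follows that $Q(w)\simeq0$.
\end{proof}

We say that $(R',A')$ is \emph{dominated} by $(R,A)$ if there are an equivariant map $f\colon R'\to R$ and $B$ in $\Lambda$ with $f(A')\subseteq BA$. If $(R,A)$ is bounded, then so is $(R',A')$, because $gA'\cap A'\neq\emptyset$ implies $gBA\cap BA\neq\emptyset$.

Let $H$ be a subgroup of $G$ and let $(R,A)$ be a marked $H$-set. We write $X_H(R,A)$ for the associated $H$-coarse space. We regard $R$ as a subset of $\bar R:=G\times_HR$.

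\begin{theorem}\label{thm:vanishing}
If $X_H(R,A)$ has $H$-FDC, then $Q$ vanishes on every marked $G$-set dominated by $(\bar R,A)$.
\end{theorem}

\begin{proof}
Let $\cV$ be the class of $H$-coarse spaces $X$ such that the conclusion holds for all $(R,A)$ with $X_H(R,A)\cong X$. We must show that $\cV$ contains the semi-bounded spaces and the spaces decomposable over $\cV$.

Suppose that $X_H(R,A)$ is semi-bounded. If $a$ lies in $hA\cap A$, then $(1,a)$ and $(h,a)$ lie in one coarse component. Hence $(R,A)$ is bounded. In $\bar R$ the condition $gA\cap A\ne\emptyset$ forces $g\in H$, so $(\bar R,A)$ is bounded too. Now Lemma~\ref{lem:bounded} applies to everything which it dominates.

Suppose next that $X_H(R,A)$ is decomposable over $\cV$. Let $w=(R',A')$, and let $f\colon R'\to\bar R$ be equivariant with $f(A')\subseteq BA$. We fix $\lambda$ in $\Lambda$ and form the finite sets $N:=\lambda\lambda B$ and $L:=N^{-1}N\cap H$. We choose $U_L$-disjoint families $(Y_i)_{i\in I_k}$ as in Definition~\ref{def:fdc} and set
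\[
R_k:=I_k\times R\ ,\qquad A_k:=\{(i,r)\mid(1,r)\in Y_i\}\ .
\]
Then $X_H(R_k,A_k)\cong\coprod^{sub}_{i\in I_k}Y_i$ belongs to $\cV$. The projections $q_k\colon\bar R_k\to\bar R$ satisfy $A=q_0(A_0)\cup q_1(A_1)$.

We claim that $q_k$ is injective on $NA_k$. Let $g,g'$ be in $N$, let $(i,r),(i',r')$ be in $A_k$, and suppose that $gr=g'r'$ in $\bar R$. Then $h:=g^{-1}g'$ lies in $L$, and $r=hr'$. The points $(1,r)$ of $Y_i$ and $(h,r)$ of $Y_{hi'}$ are $U_L$-close, so $i=hi'$. Hence $g(i,r)=g'(i',r')$, as claimed.

We now define
\[
w_k:=\bigl(R'\times_{\bar R}\bar R_k\ ,\ A'\times_{\bar R}\lambda BA_k\bigr)\ .
\]
The projections $w_k\to w$ form a $\lambda$-cover. Condition (a) follows from the claim. For (b), let $a'$ be in $A'$ and write $f(a')=q_k(ba)$ with $b$ in $B$ and $a$ in $A_k$. If $g$ is in $\lambda$ and $ga'$ is in $A'$, then $(ga',gba)$ is a marked point of $w_k$ over $ga'$.

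Each of $w_0$, $w_1$ and $w_{01}$ is dominated by $(\bar R_0,A_0)$ or by $(\bar R_1,A_1)$, so $Q$ vanishes on them. Since $\lambda$ was arbitrary, Proposition~\ref{prop:step} gives $Q(w)\simeq0$.
\end{proof}

Let $C$ be a finite subset of $G/H$.

\begin{kor}\label{kor:lower}
If $H$ belongs to $\FDC$, then $\alpha^h$ is an equivalence at $(G/H,C)$.
\end{kor}

\begin{proof}
The $G$-set $S:=\Sigma^{n+1}$ has finite stabilizers. So $X_H(S,S)\cong S_{min}\times H_{can}$ has $H$-FDC. Moreover $(\bar S,S)\cong(G/H,\{H\})\times S$ dominates $(G/H,C)\times S$. By Theorem~\ref{thm:vanishing}, $\alpha$ is an equivalence at $(G/H,C)\times\Sigma^{n+1}$ for every $n$. Now take the totalization.
\end{proof}

\section{Descent}\label{sec:descent}

In this section we treat the left map in \eqref{eq:square}. The only issue is to commute the totalization with the colimit defining $e_\Fin$.

Let $H$ be a subgroup of $G$ and let $P\colon H\Set^{op}\to\bC$ be a functor.

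\begin{ddd}
We call $P$ \emph{multiplicative} if it sends disjoint unions to products. We call it \emph{complete} if $P(S)\to\Tot P(S\times\Sigma^{\bullet+1})$ is an equivalence for every $H$-set $S$.
\end{ddd}

\begin{lem}\label{lem:descent}
If $H$ belongs to $\FD$, then the colimit of any small diagram of complete multiplicative functors is complete.
\end{lem}

\begin{proof}
Let $\Delta_d$ be the finite category of injective order-preserving maps between $[0],\dots,[d]$. For an arbitrary functor $P$ we set
\[
P_d(S):=\lim_{[n]\in\Delta_d}P(S\times\Sigma^{n+1})\ .
\]
The functor $P(-\times\Sigma^{n+1})$ is complete, because the projection $S\times\Sigma^{n+1}\times\Sigma\to S\times\Sigma^{n+1}$ has a section. Completeness passes to limits and retracts. So $P_d$ is complete, and so is every retract of $P_d$.

The fat realization of $\Sigma^{\bullet+1}$ is a model for $E_\Fin H$. Its $d$-skeleton represents the colimit $J_d$ of $\Sigma^{\bullet+1}$ over $\Delta_d^{op}$ in $\PSh(H\Orb)$. By assumption, $E^{top}_\Fin H$ maps to an $H$-CW-complex with finite stabilizers and of some finite dimension $d$. This complex maps to the fat realization, and by cellular approximation to its $d$-skeleton. We obtain a map $E_\Fin H\to J_d$, which we fix.

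A multiplicative functor $P$ is determined by its restriction to $H\Orb$. It therefore extends, naturally in $P$, to a functor on $\PSh(H\Orb)^{op}$ which sends colimits of presheaves to limits. We get maps
\[
P(S)\to P_d(S)\simeq P(S\times J_d)\to P(S\times E_\Fin H)\simeq\Tot P(S\times\Sigma^{\bullet+1})\ ,
\]
natural in $P$ and $S$. If $P$ is also complete, then the composition is an equivalence. Thus on the category of complete multiplicative functors, the transformation $P\to P_d$ has a left inverse which is natural in $P$.

Since $\bC$ is stable, the finite limit $P\mapsto P_d$ commutes with colimits. Hence a colimit $P$ of complete multiplicative functors is again a retract of $P_d$, and so it is complete.
\end{proof}

Let $C$ be a finite subset of $G/H$.

\begin{prop}\label{prop:left}
If $H$ belongs to $\FD$, then $e_\Fin(G/H,C)\to e^h_\Fin(G/H,C)$ is an equivalence.
\end{prop}

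\begin{proof}
For an $H$-set $S$, let $w_S$ be the $G$-set $G\times_HS$ marked by the preimage of $C$ under the projection to $G/H$. Maps of $H$-sets induce coverings, so $P(S):=e_\Fin(w_S)$ defines a functor $H\Set^{op}\to\bC$. We have $w_*=(G/H,C)$ and a natural isomorphism $w_{S\times\Sigma^{\bullet+1}}\cong w_S\times\Sigma^{\bullet+1}$. It therefore suffices to show that $P$ is complete.

By definition, $P$ is a colimit of the functors $P_v(S):=e(w_S\times v)$, where $v=(\Sigma,D)^{n+1}$. The marked $G$-set $v$ is bounded, since $D$ is finite and $\Sigma$ has finite stabilizers. Hence $w_S\times v$ is bounded, and $P_v$ is multiplicative by the second part of Lemma~\ref{lem:basic}.

A projection $\Sigma^{n+1}\to\Sigma$ gives a section of the covering $w_S\times v\times\Sigma\to w_S\times v$. So the \v{C}ech nerve $w_S\times v\times\Sigma^{\bullet+1}$ is split by coverings, and $P_v$ is complete. Now apply Lemma~\ref{lem:descent}.
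\end{proof}

\section{The main theorem}\label{sec:main}

It remains to relate $\alpha$ to the assembly map. Let $\cF$ be a family containing $\Fin$. Let $\cI$ be the category of finite marked $G$-sets $(T,C)$ with $T$ in $G_\cF\Orb$. All its morphisms are proper, so we have a functor $\cI\to G\Mark_{tr}$.

\begin{lem}\label{lem:assembly}
The map $\colim_\cI\alpha\colon\colim_\cI e_\Fin\to\colim_\cI e$ is equivalent to $\As^\cF_{\Fin,M}$.
\end{lem}

\begin{proof}
The forgetful functor from finite marked $G$-sets to $G\Set$ is a cocartesian fibration. Its fibre over $T$ is the filtered poset of finite subsets of $T$. Left Kan extensions along it are therefore colimits over these posets. In particular, $e$ gives the functor
\[
M'\colon G\Set\to\bC\ ,\qquad M'(T):=\colim_{C\subseteq T\text{ finite}}e(T,C)\ .
\]
The invariant subsets of $G_{can,min}\otimes T_{min,max}$ which meet every bounded subset in a finite set are exactly the spaces $X(T,C)$ with $C$ finite. By continuity, $M'$ restricts to $M$ on $G\Orb$. Since $e$ sends finite disjoint unions to sums, $M'$ preserves all coproducts. So $M'$ is the restriction to $G\Set$ of the colimit-preserving extension $\bar M\colon\PSh(G\Orb)\to\bC$ of $M$.

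The sets $C\times D^{n+1}$ are cofinal among the finite subsets of $T\times\Sigma^{n+1}$. Hence
\[
\colim_{C\subseteq T\text{ finite}}e_\Fin(T,C)\simeq\colim_{[n]\in\Delta^{op}}\bar M(T\times\Sigma^{n+1})\simeq\bar M(T\times E_\Fin G)
\]
naturally in $T$, and $\alpha$ corresponds to the map induced by the projection to $T$.

The colimit of the orbits $T$ in $G_\cF\Orb$, formed in $\PSh(G\Orb)$, is $E_\cF G$. So $\colim_\cI\alpha$ is obtained by applying $\bar M$ to the projection $E_\cF G\times E_\Fin G\to E_\cF G$. Since $\Fin\subseteq\cF$, this projection is the essentially unique map $E_\Fin G\to E_\cF G$. Its image under $\bar M$ is $\As^\cF_{\Fin,M}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We restrict the square \eqref{eq:square} to $\cI$. Its lower map is then an equivalence by Corollary~\ref{kor:lower}, and its left map is an equivalence by Proposition~\ref{prop:left}. Hence the composition
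\[
e_\Fin\xrightarrow{\alpha}e\to e^h
\]
is an equivalence of functors on $\cI$. It follows that $\colim_\cI\alpha$ has a left inverse. By Lemma~\ref{lem:assembly}, so does $\As^\cF_{\Fin,M}$.
\end{proof}

\end{document}
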